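\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mO}{\mathcal{O}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\title[A short proof of the Weyl law for bidiagonal matrices]
{A short proof of the Weyl law for randomly perturbed bidiagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Sj\"ostrand and Vogel on the eigenvalues of large bidiagonal Toeplitz matrices with small Gaussian perturbations. It rests on the fact that a determinant is an affine function of each entry.
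\vskip.5cm
\par\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte et \'el\'ementaire du th\'eor\`eme de Sj\"ostrand et Vogel sur les valeurs propres des grandes matrices de Toeplitz bidiagonales soumises \`a de petites perturbations gaussiennes. Elle repose sur le fait qu'un d\'eterminant est une fonction affine de chaque coefficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}\label{int}

A very small perturbation can move the eigenvalues of a non-normal operator a long way; see the book of L.N.~Trefethen and M.~Embree \cite{TrEm05}. When the perturbation is random, the new positions often obey a simple rule. For semiclassical pseudodifferential operators, M.~Hager and J.~Sj\"ostrand \cite{HaSj08} showed that this rule is a Weyl law.

Toeplitz matrices provide a finite-dimensional setting for the same phenomenon. E.B.~Davies and M.~Hager \cite{DaHa09} proved that a small random perturbation sends most eigenvalues of a large Jordan block close to a circle. A.~Guionnet, P.M.~Wood and O.~Zeitouni \cite{GuWoZe14} obtained their equidistribution for polynomially small Gaussian noise.

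J.~Sj\"ostrand and M.~Vogel \cite{SjVo16} established a Weyl law with an error estimate for bidiagonal matrices, and later for band matrices and more general symbols \cite{SjVo19a,SjVo19b}. They bound the characteristic polynomial from above and below by means of a Grushin problem, and then apply the theorem of \cite{Sj10} on zeros of holomorphic functions. For band matrices with more general noise, A.~Basak, E.~Paquette and O.~Zeitouni \cite{BaPaZe20} identified the limiting eigenvalue distribution, and S.~O'Rourke and P.M.~Wood \cite{ORWo21} proved a local law for smooth linear statistics. Further developments can be found in the survey \cite{Ba25} and in \cite{No26}.

\medskip
This note contains a direct proof of the main theorem of \cite{SjVo16}. For $a,b\in\C$ with $|b|<|a|$, consider the $N\times N$ matrix
\begin{equation}\label{int.1}
P=\begin{pmatrix}
0&a& & \\
b&0&\ddots& \\
 &\ddots&\ddots&a\\
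 & &b&0
\end{pmatrix}.
\end{equation}
Its symbol is
\begin{equation}\label{int.2}
p(\xi)=a\e^{i\xi}+b\e^{-i\xi},\qquad \xi\in S^1=\R/2\pi\Z,
\end{equation}
and $E=p(S^1)$ is an ellipse. Let $Q$ be an $N\times N$ matrix whose entries are independent complex Gaussian variables with density $\pi^{-1}\e^{-|q|^2}$. For any deterministic matrix $A$ and $\delta>0$ we write
\begin{equation}\label{int.3}
A_\delta=A+\delta Q .
\end{equation}
Eigenvalues are always counted with algebraic multiplicity. To a segment $\gamma$ of $E$, possibly all of $E$, and a number $r>0$ we associate the set
\begin{equation}\label{int.4}
\Gamma=\Gamma(r,\gamma)=\{z\in\C;\ \dist(z,E)=\dist(z,\gamma)<r\}.
\end{equation}
In the volumes below, $p$ is regarded as a function of $(x,\xi)\in\,]0,N]\times S^1$ which does not depend on $x$.

\begin{theo}[Sj\"ostrand--Vogel \cite{SjVo16}]\label{thSV}
Assume that $0<|b|<|a|$, that $\delta\asymp N^{-\kappa}$ with $\kappa>5/2$, and that $(\ln N)/N\ll r\ll1$. Fix a small $\delta_0>0$. For large $N$ and any segment $\gamma$ of $E$, the estimate
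\begin{equation}\label{int.5}
\Big|\#(\sigma(P_\delta)\cap\Gamma)-\frac1{2\pi}\mathrm{vol}_{]0,N]\times S^1}\,p^{-1}(\Gamma)\Big|
\le \mO(1)N^{\delta_0}\Big(\frac1r+\ln N\Big)
\end{equation}
holds with probability
\begin{equation}\label{int.6}
\ge 1-\mO(1)\Big(\frac1r+\ln N\Big)N^{2\kappa}\e^{-2N^{\delta_0}}.
\end{equation}
\end{theo}

The argument gives a little more at no extra cost.

\begin{theo}\label{thmain}
Let $0\le|b|<|a|$. There is a constant $C>0$, depending only on $a$ and $b$, with the following property. Suppose that
\begin{equation}\label{int.7}
N\ge C,\qquad 0<\delta\le\frac1{CN^2},\qquad \frac3N\le r\le\frac1C,\qquad 1\le s\le N,
\end{equation}
and let $\gamma$ be a segment of $E$. Then, with probability $\ge1-C\delta^{-1}\e^{-s}$,
\begin{equation}\label{int.8}
\Big|\#(\sigma(P_\delta)\cap\Gamma)-\frac1{2\pi}\mathrm{vol}_{]0,N]\times S^1}\,p^{-1}(\Gamma)\Big|
\le Cs\Big(\frac1r+\ln N\Big).
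\end{equation}
\end{theo}

Theorem \ref{thSV} follows by taking $s=2N^{\delta_0}$. Indeed, \eqref{int.7} then holds for large $N$, and the exceptional probability is $\mO(N^\kappa)\e^{-2N^{\delta_0}}$, which is within the bound \eqref{int.6}. For $\gamma=E$ the volume term equals $N$, so a small fixed $r$ gives:

\begin{cor}\label{cor}
Let $U$ be a fixed neighbourhood of $E$, and let $N,\delta,s$ be as in \eqref{int.7}. With probability $\ge1-C\delta^{-1}\e^{-s}$, the matrix $P_\delta$ has at most $\mO(s\ln N)$ eigenvalues outside $U$.
\end{cor}

The proof has three steps. Filling in two corner entries turns $P$ into a circulant matrix, which is normal, so the noise hardly moves its eigenvalues (Section \ref{circ}). In the presence of noise, changing one entry multiplies the characteristic polynomial by a factor which is controlled, uniformly in $z$, by a single Gaussian integral (Section \ref{quot}). An explicit cutoff function converts this into an eigenvalue count (Section \ref{count}). We never estimate $\det(P_\delta-z)$ itself, and we need no Grushin problem, no bound on a smallest singular value and no theorem on counting zeros.

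The closest earlier argument is that of O'Rourke and Wood \cite{ORWo21}, from whom we take the idea of keeping the noise and replacing the Toeplitz matrix by a circulant. They make the comparison through singular value estimates and a quantitative replacement principle, and they treat smooth statistics rather than the counting function. Circulants also appear in the Grushin problem of \cite{SjVo19a}. What we add is to make the comparison through Lemma \ref{lemq}, and to combine it with the cutoff of Lemma \ref{lemcut}. The techniques behind these steps are classical. Averaging a rank one formula over a single random entry is the basic device of M.~Aizenman and S.~Molchanov \cite{AiMo93}. Proposition \ref{propq} follows the pattern of the Offord-type estimate for zeros of Gaussian analytic functions, see M.~Sodin \cite{So00}. The cutoff is a smooth counterpart of the covering of $\partial\Gamma$ by shrinking discs in \cite{SjVo16}.

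\medskip
From now on, implied constants depend only on $a$ and $b$, and $L(dz)$ denotes Lebesgue measure on $\C$.

\section{The range of the symbol}\label{range}

The real-linear map $\zeta\mapsto a\zeta+b\overline\zeta$ satisfies $|a\zeta+b\overline\zeta|\ge(|a|-|b|)|\zeta|$. Hence $p$ is a smooth embedding of $S^1$ in $\C$, and the points $\xi_j=2\pi j/N$, $1\le j\le N$, satisfy
\begin{equation}\label{range.1}
|p(\xi_j)-p(\xi_k)|\ge2(|a|-|b|)\sin\frac\pi N\ge\frac{4(|a|-|b|)}N,\qquad j\ne k.
\end{equation}

Let $n(\xi)$ be the exterior unit normal to $E$ at $p(\xi)$. We use the usual normal coordinates
\[
\Phi(\xi,t)=p(\xi)+t\,n(\xi).
\]
For $r_0\in\,]0,1]$ small enough, $\Phi$ is a diffeomorphism from $S^1\times\,]-r_0,r_0[$ onto $\{z;\ \dist(z,E)<r_0\}$, and the first and second derivatives of $\Phi$ and $\Phi^{-1}$ are bounded. Moreover, $p(\xi)$ is the unique point of $E$ nearest to $\Phi(\xi,t)$.

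Fix $0<r<r_0$. For $\alpha\le\beta\le\alpha+2\pi$ put
\[
T(\alpha,\beta)=\Phi\big(\,]\alpha,\beta[\,\times\,]-r,r[\,\big).
\]
If the closure of $\gamma$ is $p([\alpha,\beta])$, then $\Gamma=\Phi([\alpha,\beta]\times\,]-r,r[\,)$. Consequently,
\begin{equation}\label{range.2}
T(\alpha,\beta)\subset\Gamma\subset\C\setminus T(\beta,\alpha+2\pi),
\qquad
\mathrm{vol}_{]0,N]\times S^1}\,p^{-1}(\Gamma)=N(\beta-\alpha).
\end{equation}

\section{Spectrum of the perturbed circulant matrix}\label{circ}

Let $N\ge3$, and let $\widetilde P$ be obtained from $P$ by putting $a$ in position $(N,1)$ and $b$ in position $(1,N)$. Thus
\[
(\widetilde Pv)(k)=av(k+1)+bv(k-1),\qquad k\in\Z/N\Z .
\]
The vectors $(\e^{ik\xi_j})_{1\le k\le N}$ form an orthogonal basis of eigenvectors, so $\widetilde P$ is normal with eigenvalues $p(\xi_1),\dots,p(\xi_N)$. We locate the spectrum of $\widetilde P_\delta$ by the argument of Bauer and Fike \cite{BaFi60}.

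\begin{prop}\label{propc}
There is a constant $c_0>0$ such that, for $N$ large and $0<\delta\le c_0N^{-2}$, the following holds with probability $\ge1-\e^{-N^2}$. The eigenvalues of $\widetilde P_\delta$ can be written $\Phi(\eta_j,t_j)$, $1\le j\le N$, where
\begin{equation}\label{circ.1}
|\eta_j-\xi_j|\le1/N,\qquad |t_j|\le1/N.
\end{equation}
\end{prop}

\begin{proof}
Since $\Ex\exp(\|Q\|_{\HS}^2/2)=2^{N^2}$, Markov's inequality gives
\[
\Prob(\|Q\|_{\HS}>2N)\le2^{N^2}\e^{-2N^2}\le\e^{-N^2}.
\]
Outside this event, $\|\delta Q\|\le\varepsilon:=2c_0/N$. If $c_0<|a|-|b|$, the closed discs $D_j$ with centre $p(\xi_j)$ and radius $\varepsilon$ are disjoint, by \eqref{range.1}. For $z$ outside their union, normality gives $\|(\widetilde P-z)^{-1}\|<1/\varepsilon$, so $\widetilde P+\theta\delta Q-z$ is invertible for all $\theta\in[0,1]$. The eigenvalues depend continuously on $\theta$, hence each $D_j$ contains exactly one eigenvalue of $\widetilde P_\delta$. As $d\Phi^{-1}$ is bounded, we get \eqref{circ.1} when $c_0$ is small enough.
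\end{proof}

\section{Estimates on quotients of determinants}\label{quot}

In this section $\delta>0$ is arbitrary, and $A$, $B$ are any two deterministic $N\times N$ matrices which agree except in one position $(j,k)$. Put $c=B_{jk}-A_{jk}$ and
\[
u(z)=\ln|\det(B_\delta-z)|-\ln|\det(A_\delta-z)| .
\]

\begin{lemma}\label{lemq}
For every $z\in\C$, the random variable $u(z)$ is almost surely finite, and
\[
\Ex\,\e^{|u(z)|}\le2+6|c|/\delta .
\]
\end{lemma}

\begin{proof}
Let $q=Q_{jk}$. The density of $q$ is at most $1/\pi$, so for every $w\in\C$,
\begin{equation}\label{quot.1}
\Ex\,\frac1{|q+w|}\le1+\frac1\pi\int_{|\zeta|<1}\frac{L(d\zeta)}{|\zeta|}=3 .
\end{equation}
The $(j,k)$ cofactor $M$ of $A_\delta-z$ is a non-zero polynomial in the other entries of $Q$, so $M\ne0$ almost surely. Condition on those entries. Expanding along row $j$, we find a number $w$, which does not depend on $q$, such that
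\[
\det(A_\delta-z)=\delta M\,(q+w),\qquad \det(B_\delta-z)=\delta M\,(q+w+c/\delta).
\]
Both determinants are almost surely non-zero, and $M$ cancels in the quotient:
\[
\e^{u(z)}=\Big|1+\frac{c/\delta}{q+w}\Big| .
\]
By \eqref{quot.1}, $\Ex\,\e^{u(z)}\le1+3|c|/\delta$. Exchanging $A$ and $B$ gives the same bound for $\Ex\,\e^{-u(z)}$, and we add the two.
\end{proof}

For a real-valued $\psi\in C_0^\infty(\C)$ and a matrix $X$, put $S_\psi(X)=\sum_{\lambda\in\sigma(X)}\psi(\lambda)$.

\begin{prop}\label{propq}
For every $s>0$,
\[
\Prob\Big(|S_\psi(B_\delta)-S_\psi(A_\delta)|>\frac s{2\pi}\|\Delta\psi\|_{L^1}\Big)\le\Big(2+\frac{6|c|}\delta\Big)\e^{-s}.
\]
\end{prop}

\begin{proof}
We may assume that $\psi\not\equiv0$, so that $m(dz)=|\Delta\psi(z)|L(dz)/\|\Delta\psi\|_{L^1}$ is a probability measure. Since $(2\pi)^{-1}\ln|z|$ is a fundamental solution of $\Delta$,
\[
S_\psi(B_\delta)-S_\psi(A_\delta)=\frac1{2\pi}\int u(z)\,\Delta\psi(z)\,L(dz),
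\]
and therefore
\[
Y:=\frac{2\pi\,|S_\psi(B_\delta)-S_\psi(A_\delta)|}{\|\Delta\psi\|_{L^1}}\le\int|u(z)|\,m(dz).
\]
Jensen's inequality, Tonelli's theorem and Lemma \ref{lemq} give
\[
\Ex\,\e^{Y}\le\int\Ex\,\e^{|u(z)|}\,m(dz)\le2+6|c|/\delta ,
\]
and Markov's inequality finishes the proof.
\end{proof}

We pass from $P$ to $\widetilde P$ by changing one entry by $a$ and then another by $b$. Two applications of Proposition \ref{propq} show that
\begin{equation}\label{quot.2}
|S_\psi(P_\delta)-S_\psi(\widetilde P_\delta)|\le\frac s\pi\|\Delta\psi\|_{L^1}
\quad\text{with probability }\ge1-\Big(4+\frac{12|a|}\delta\Big)\e^{-s}.
\end{equation}

\section{Counting eigenvalues}\label{count}

Throughout this section we assume \eqref{int.7}, with $C$ so large that $r<r_0$, $\delta\le1$ and Proposition \ref{propc} applies.

\subsection{A cutoff function}
We need a cutoff to $T(\alpha,\beta)$ which is sharp to scale $1/N$ on the ellipse and has a Laplacian of small mass. We obtain it by letting the transition zone widen with the distance to $E$.

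\begin{lemma}\label{lemcut}
For $\alpha<\beta\le\alpha+2\pi$ there is a function $\psi\in C_0^\infty(T(\alpha,\beta);[0,1])$ such that
\begin{equation}\label{count.1}
\psi(\Phi(\xi,t))=1\quad\text{when }\ \alpha+\frac3N\le\xi\le\beta-\frac3N,\ \ |t|\le\frac1N,
\end{equation}
and
\begin{equation}\label{count.2}
\|\Delta\psi\|_{L^1}\le\mO(1)\Big(\frac1r+\ln N\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,+\infty[$. Put $\rho=\rho(t)=(t^2+N^{-2})^{1/2}$ and
\[
F(\xi,t)=\chi(f_1)\chi(f_2)\chi(f_3),\qquad
f_1=\frac{\xi-\alpha}\rho,\quad f_2=\frac{\beta-\xi}\rho,\quad f_3=\frac r\rho .
\]
On the support of $F$ all $f_k$ are $\ge1$. This support is therefore a compact subset of the rectangle $R=\,]\alpha,\beta[\,\times\,]-r,r[$, and $\rho\le r\le1$ on it. Since $\Phi$ is injective on $R$, we can define $\psi$ by $\psi\circ\Phi=F$ on $R$ and $\psi=0$ outside $T(\alpha,\beta)$. At the points in \eqref{count.1} we have $\rho\le\sqrt2/N$, so all $f_k$ are $\ge3/\sqrt2>2$ and $F=1$.

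The derivatives of $\chi(f_k)$ vanish on $R\setminus R_k$, where $R_k=R\cap\{1\le f_k\le2\}$. Since $|\rho'|\le1$ and $|\rho''|\le1/\rho$, we have $\nabla f_k=\mO(\rho^{-1})$ and $\nabla^2f_k=\mO(\rho^{-2})$ on $R_k$. Hence the first and second derivatives of $F$ are $\mO(\rho^{-2})$, and they vanish outside $R_1\cup R_2\cup R_3$. The bounds on $\Phi$ and $\Phi^{-1}$ now give
\[
\|\Delta\psi\|_{L^1}\le\mO(1)\sum_{k=1}^3\iint_{R_k}\frac{d\xi\,dt}{\rho^2}.
\]
For $k=1,2$ and fixed $t$, the variable $\xi$ is confined to an interval of length $\rho(t)$, so the integral is at most $\int_{-1}^1dt/\rho(t)=\mO(\ln N)$. On $R_3$ we have $\rho\ge r/2$, and $R$ has area $\le4\pi r$, so the third integral is at most $16\pi/r$.
\end{proof}

\subsection{A lower bound}

\begin{prop}\label{proplow}
Let $\alpha\le\beta\le\alpha+2\pi$. With probability $\ge1-(5+12|a|)\delta^{-1}\e^{-s}$,
\[
\#\big(\sigma(P_\delta)\cap T(\alpha,\beta)\big)\ge\frac N{2\pi}(\beta-\alpha)-\mO(1)\,s\Big(\frac1r+\ln N\Big).
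\]
\end{prop}

\begin{proof}
We may assume that $\beta-\alpha\ge8/N$, since otherwise the right hand side is negative for a suitable implied constant. Take $\psi$ from Lemma \ref{lemcut}. As $\e^{-N^2}\le\e^{-s}$ and $\delta\le1$, the conclusion of Proposition \ref{propc} and the estimate \eqref{quot.2} hold together with the stated probability.

By \eqref{circ.1} and \eqref{count.1}, $\psi(\Phi(\eta_j,t_j))=1$ whenever $\xi_j$ lies in $[\alpha+4/N,\beta-4/N]$ modulo $2\pi$. Counting these indices $j$, we get
\[
S_\psi(\widetilde P_\delta)\ge\frac N{2\pi}\Big(\beta-\alpha-\frac8N\Big)-1\ge\frac N{2\pi}(\beta-\alpha)-3 .
\]
Since $0\le\psi\le1_{T(\alpha,\beta)}$, it follows from \eqref{quot.2} that
\[
\#\big(\sigma(P_\delta)\cap T(\alpha,\beta)\big)\ge S_\psi(P_\delta)\ge\frac N{2\pi}(\beta-\alpha)-3-\frac s\pi\|\Delta\psi\|_{L^1}.
\]
It remains to insert \eqref{count.2} and to use $s/r\ge1$.
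\end{proof}

\subsection{End of the proof}
Let $p([\alpha,\beta])$ be the closure of $\gamma$, and apply Proposition \ref{proplow} to $T(\alpha,\beta)$ and to $T(\beta,\alpha+2\pi)$. Both lower bounds hold with probability $\ge1-(10+24|a|)\delta^{-1}\e^{-s}$. The matrix $P_\delta$ has $N$ eigenvalues in all, so by \eqref{range.2},
\[
\#\big(\sigma(P_\delta)\cap T(\alpha,\beta)\big)\le\#(\sigma(P_\delta)\cap\Gamma)\le N-\#\big(\sigma(P_\delta)\cap T(\beta,\alpha+2\pi)\big).
\]
The two lower bounds therefore give
\[
\Big|\#(\sigma(P_\delta)\cap\Gamma)-\frac N{2\pi}(\beta-\alpha)\Big|\le\mO(1)\,s\Big(\frac1r+\ln N\Big).
\]
By the volume formula in \eqref{range.2}, this is \eqref{int.8}. Theorem \ref{thmain}, and with it Theorem \ref{thSV}, is proved. \qed

\begin{remark}
The bound $\delta\le1/(CN^2)$ was needed only to make $\|\delta Q\|$ a small multiple of $1/N$ in Proposition \ref{propc}. There is an absolute constant $K$ such that $\Prob(\|Q\|>K\sqrt N)\le\e^{-N}$; apply \cite[Theorem 4.4.5]{Ve18} to the real and imaginary parts of $Q$. With this in place of the Hilbert--Schmidt bound, the same proof gives Theorem \ref{thmain} for $0<\delta\le1/(CN^{3/2})$, and hence Theorem \ref{thSV} for all $\kappa>3/2$.
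\end{remark}

\begin{thebibliography}{99}

\bibitem{AiMo93}
M.~Aizenman and S.~Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

\bibitem{Ba25}
A.~Basak, \emph{Spectral properties of random perturbations of non-normal Toeplitz matrices}, arXiv:2509.13274.

\bibitem{BaPaZe20}
A.~Basak, E.~Paquette, and O.~Zeitouni, \emph{Spectrum of random perturbations of Toeplitz matrices with finite symbols}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4999--5023.

\bibitem{BaFi60}
F.L.~Bauer and C.T.~Fike, \emph{Norms and exclusion theorems}, Numer. Math. \textbf{2} (1960), 137--141.

\bibitem{DaHa09}
E.B.~Davies and M.~Hager, \emph{Perturbations of Jordan matrices}, J. Approx. Theory \textbf{156} (2009), 82--94.

\bibitem{GuWoZe14}
A.~Guionnet, P.M.~Wood, and O.~Zeitouni, \emph{Convergence of the spectral measure of non-normal matrices}, Proc. Amer. Math. Soc. \textbf{142} (2014), 667--679.

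\bibitem{HaSj08}
M.~Hager and J.~Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators}, Math. Ann. \textbf{342} (2008), 177--243.

\bibitem{No26}
L.~No\"el, \emph{Probabilistic Weyl law for twisted Toeplitz matrices with rough symbols}, arXiv:2604.07370.

\bibitem{ORWo21}
S.~O'Rourke and P.M.~Wood, \emph{Quantitative results for banded Toeplitz matrices subject to random and deterministic perturbations}, arXiv:2106.04785.

\bibitem{Sj10}
J.~Sj\"ostrand, \emph{Counting zeros of holomorphic functions of exponential growth}, J. Pseudo-Differ. Oper. Appl. \textbf{1} (2010), 75--100.

\bibitem{SjVo16}
J.~Sj\"ostrand and M.~Vogel, \emph{Large bidiagonal matrices and random perturbations}, J. Spectr. Theory \textbf{6} (2016), 977--1020; arXiv:1512.06076.

\bibitem{SjVo19a}
J.~Sj\"ostrand and M.~Vogel, \emph{Toeplitz band matrices with small random perturbations}, arXiv:1901.08982.

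\bibitem{SjVo19b}
J.~Sj\"ostrand and M.~Vogel, \emph{General Toeplitz matrices subject to Gaussian perturbations}, arXiv:1905.10265.

\bibitem{So00}
M.~Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. \textbf{7} (2000), 371--381.

\bibitem{TrEm05}
L.N.~Trefethen and M.~Embree, \emph{Spectra and Pseudospectra: The Behavior of Nonnormal Matrices and Operators}, Princeton University Press, 2005.

\bibitem{Ve18}
R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
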